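\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Finding VC classes that cannot be learned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of finite VC dimension is PAC learnable if it satisfies a joint measurability condition. Pestov showed that under Martin's Axiom the condition can be dropped for classes of Borel sets. We prove that it cannot be dropped in ZFC. First, we show that for certain classes a learner would have to break the symmetry between two independent samples, which a Fubini inequality forbids. We then build, in a random real extension, a chain of $F_\sigma$ subsets of $[0,1]$ that no rule learns, even an improper or randomized one. The statement that all Borel classes of finite VC dimension are learnable is thus independent of ZFC. On abstract measurable spaces, we refute it outright.
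\end{abstract}

\section*{Introduction}

The fundamental theorem of statistical learning says that a class of sets can be learned from random examples, at a rate independent of their distribution, exactly when its VC dimension is finite. It was proved by Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW}, building on Vapnik and Chervonenkis \cite{VC}. The proof applies Fubini's theorem to an event which quantifies over the whole class. For this it is not enough that each member of the class be measurable, and a further hypothesis is made on the class itself. Krapp and Wirth \cite{KW} give a detailed account of such hypotheses.

Is a hypothesis of this kind needed for the \emph{existence} of a learning rule? The closest earlier results are these:

- under the continuum hypothesis (CH), there is a class of Borel sets of VC dimension one for which the uniform law of large numbers fails (Durst and Dudley \cite{DD}), and for which some rule that always fits the data does not learn (\cite{BEHW}); such examples defeat one particular rule, and this class is learned by another,

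- under Martin's Axiom (MA), every class of universally measurable subsets of a standard Borel space having finite VC dimension is learnable (Pestov \cite{Pes1}; see \cite{Pes2} for atomless measures),

- for a different learning problem, that of estimating the maximum, learnability can be independent of ZFC (Ben-David, Hrube\v s, Moran, Shpilka and Yehudayoff \cite{BHMSY}).

Pestov's theorem leaves open whether any additional axiom is necessary. To our knowledge, no class of Borel sets of finite VC dimension was known, in any model of set theory, to defeat all rules.

We show here that an additional axiom is necessary. It is consistent with ZFC that some chain of $F_\sigma$ subsets of $[0,1]$ is not learnable (Theorem \ref{main}). So for binary classification with Borel sets, the equivalence of learnability and finite VC dimension is independent of ZFC. The chain has VC dimension one and cardinality $\aleph_2$, and neither number can be lowered. We also obtain a class consisting only of finite and cofinite sets, and a version in which all the distributions are atomless. If the space is not required to be standard, no extra axiom is needed: there is a class of thresholds for which every rule has a target on which it fails for \emph{every} sample (Proposition \ref{thresholds}).

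The method has an analogue in Simon's paper \cite{Sim}. It is shown there (Theorem 5.1) that a $\sigma$-additive measure on an $NIP$ structure is generically stable as soon as the externally definable binary relations are product measurable. The proof bounds the measure of a relation by the supremum of the measures of its sections, and deduces from Fubini's theorem that the measure commutes with itself. In other words, no formula can tell which of two independent points was drawn first. We turn a similar symmetry into an obstruction. In Section 2 we isolate a form of it which applies to arbitrary relations, using an argument known from the consistent Fubini theorems of Friedman \cite{Fri} and Freiling \cite{Frei}. The main new step is in Section 3, where we show that a learning rule would violate it.
\\

The following example shows the mechanism. Let $X$ be an uncountable set, and let $\lambda$ give measure $0$ to the countable sets and $1$ to their complements. We try to learn the singletons and their complements. If the target is $\{p\}$ and the distribution is $\frac12(\delta_p+\lambda)$, we see $p$ as a positive example, together with some negative examples drawn from $\lambda$. The diagonal of a power of $X$ has full outer measure, so we must be prepared for all the negative examples to be one and the same point $q$. But these data also arise from the target $X\setminus\{q\}$ and the distribution $\frac12(\delta_q+\lambda)$. We now have to guess whether the target is small or large. To be right, we should answer ``small'' for each $p$ and all but countably many $q$, and ``large'' for each $q$ and all but countably many $p$. By a theorem of Sierpi\'nski, this is possible only if $|X|\leq\aleph_1$ (see \cite{Frei}).

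On $[0,1]$ the diagonal is null, so this example does not transfer as it stands. We will replace the point $p$ by a large finite set, which a short sample cannot distinguish from a continuum.
\\

Throughout, a measure is a $\sigma$-additive probability measure, and $\mu^*$ is the outer measure associated to $\mu$. Products carry the product $\sigma$-algebra and the product measure. A set is \emph{null} if it has outer measure $0$. The interval $[0,1]$ carries its Borel $\sigma$-algebra and, unless stated otherwise, the Lebesgue measure $m$. We write $[n]$ for $\{1,\dots,n\}$.

\section{Preliminaries}

We fix the definitions and recall the positive half of the independence result.

\subsubsection*{Learning rules}

Let $(X,\Sigma)$ be a measurable space and $\cC\subseteq\Sigma$ a non-empty class. Its \emph{VC dimension} is the supremum of the sizes of the finite sets $F\subseteq X$ such that every subset of $F$ has the form $F\cap c$ with $c\in\cC$.

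Let $\Xi=[0,1]^\omega$, with product measure $\tau$. This space supplies the random choices of the learner. If $\Phi$ is any function on $(X\times\{0,1\})^n\times\Xi$ and $c\subseteq X$, we put
$$\Phi_c(x,t)=\Phi\big((x_k,1_c(x_k))_{k\in[n]},\,t\big)\qquad (x\in X^n,\ t\in\Xi).$$

\begin{defi}[Learnable]
A \emph{rule} of size $n$ is any function $L$ from $(X\times\{0,1\})^n\times\Xi$ to the power set of $X$. For a measure $\mu$ on $\Sigma$, a target $c\in\Sigma$ and $\epsilon>0$, its \emph{failure event} is
$$F_\epsilon(L,\mu,c)=\{(x,t)\in X^n\times\Xi:\ \mu^*(L_c(x,t)\sd c)\geq\epsilon\}.$$
\begin{itemize}
\item $\cC$ is \emph{learnable} if for all $\epsilon,\delta>0$ there is a rule $L$, of some size $n$, such that $(\mu^n\times\tau)^*(F_\epsilon(L,\mu,c))\leq\delta$ for all $\mu$ and all $c\in\cC$.
\item $\cC$ is \emph{properly learnable} if moreover $L$ can be chosen to take values in $\cC$, to ignore $t$, and to have measurable failure events.
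\end{itemize}
\end{defi}

The usual definitions of PAC learnability lie between these two. We prove positive statements for the stronger notion and negative ones for the weaker.

\begin{rem}
If the failure event is not required to be measurable, its probability has to be read as an outer measure. With inner measure, all Borel subsets of $[0,1]$ would be ``learned'' from one example under every atomless measure. Indeed, there are $2^{\aleph_0}$ triples $(\mu,c,Z)$ with $\mu$ atomless, $c$ and $Z$ Borel and $\mu(Z)>0$, and each such $Z$ has $2^{\aleph_0}$ points. Choose recursively a new point of $Z$ for each triple, and let the rule output $c$ at that point. Then no failure event contains a set of positive measure.
\end{rem}

\subsubsection*{Small classes}

Countable classes raise no measurability problem, so the classical bound applies to them.

\begin{fact}[\cite{BEHW}]\label{vc}
For all $d$ and $\epsilon,\delta>0$ there is $n$ with the following property. Let $\cC\subseteq\Sigma$ be countable of VC dimension at most $d$, let $c\in\cC$ and let $\mu$ be a measure. Then with $\mu^n$-probability at least $1-\delta$, every $h\in\cC$ which agrees with $c$ on the sample satisfies $\mu(h\sd c)<\epsilon$.
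\end{fact}

The next argument is the simplest case of the one in \cite{Pes1}.

\begin{prop}\label{small}
If $\cC$ has finite VC dimension and $|\cC|\leq\aleph_1$, then $\cC$ is properly learnable.
\end{prop}
\begin{proof}
Well-order $\cC$ in type at most $\omega_1$. Let $L$ output the first member that fits the labelled sample, and any member if none fits. When the target is $c$, the output belongs to the countable class of members that come no later than $c$. Hence the failure events are measurable, and Fact \ref{vc} applied to that class bounds their probability.
\end{proof}

\subsubsection*{Large sets}

\begin{defi}
Let $(Y,\gamma)$ be a probability space and $A\subseteq Y$.
\begin{itemize}
\item $A$ is \emph{thick} if it meets every measurable set of positive measure.
\item $A$ is \emph{heavy} if $A^\omega$ cannot be covered by $\aleph_1$ null subsets of $Y^\omega$.
\item $A$ is a \emph{Sierpi\'nski set} if it is uncountable and meets each null set in a countable set.
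\end{itemize}
\end{defi}

\begin{lemme}\label{thick}
Let $(Y,\gamma)$ be a probability space.
\begin{enumerate}
\item If $S\subseteq Y^\omega$ is not null, then $\{s_l: s\in S,\ l<\omega\}$ is thick in $Y$.
\item If $T\subseteq Y$ is thick, then $T^N$ is thick in $Y^N$ for every finite $N\geq 1$.
\end{enumerate}
\end{lemme}
\begin{proof}
1. If this set misses a measurable $Z$ with $\gamma(Z)>0$, then $S$ is included in the null set $(Y\setminus Z)^\omega$.

2. Let $Z\subseteq Y^N$ have positive measure. By Fubini, the set of $y$ for which the section $Z_y\subseteq Y^{N-1}$ has positive measure is itself of positive measure, so it meets $T$. Conclude by induction on $N$.
\end{proof}

We will use without comment that every countable power of $([0,1],m)$ is isomorphic to $([0,1],m)$ by a measure-preserving Borel bijection (\cite{Kec}, 17.41).

\section{Commuting sets}

In this section $(Y,\gamma)$ is a probability space. Suppose that a measurable subset of $Y^2$ has small vertical sections, and that its complement has small horizontal sections. This contradicts Fubini's theorem. We want to draw the same conclusion for an arbitrary subset of a given rectangle $A\times B$. As with the finitely satisfiable extensions of \cite{Sim}, Section 2, the condition is expressed by suprema over sections.

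\begin{defi}[Commuting]
Two non-empty sets $A,B\subseteq Y$ \emph{commute} if the following holds. Let $u_a$ ($a\in A$) and $v_b$ ($b\in B$) be measurable functions from $Y$ to $[0,1]$ such that
$$u_a(b)+v_b(a)\geq 1\quad\text{for all }a\in A,\ b\in B.$$
Then
$$\sup_{a\in A}\int u_a\,d\gamma+\sup_{b\in B}\int v_b\,d\gamma\ \geq\ 1.$$
\end{defi}

Nothing is assumed about the way in which $u_a$ depends on $a$, or $v_b$ on $b$. Under CH, no two subsets of $[0,1]$ commute: order $[0,1]$ in type $\omega_1$, and take for $u_a$ and $v_a$ the indicator of the initial segment ending at $a$.

The proof of the next proposition replaces $\gamma$ by an average of points of $B$. It is the argument behind the known Fubini theorems for non-measurable functions; see \cite{Fri}, \cite{Frei} and \cite{Frem}, Section 537.

\begin{prop}\label{fubini}
If $A$ is thick with $|A|\leq\aleph_1$ and $B$ is heavy, then $A$ and $B$ commute.
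\end{prop}
\begin{proof}
Take $u_a,v_b$ as in the definition, and let $\alpha$ and $\beta$ be the two suprema. Fix $a\in A$. By the strong law of large numbers, all sequences $(b_l)\in Y^\omega$ outside a null set satisfy
$$\lim_{k\to\infty}\frac1k\sum_{l<k}u_a(b_l)=\int u_a\,d\gamma\leq\alpha.$$
As $B$ is heavy and $|A|\leq\aleph_1$, one sequence $(b_l)\in B^\omega$ satisfies this for all $a\in A$. Consider the measurable function
$$g(y)=\liminf_{k\to\infty}\frac1k\sum_{l<k}v_{b_l}(y).$$
For $a\in A$ we have $v_{b_l}(a)\geq 1-u_a(b_l)$, so $g(a)\geq 1-\alpha$. Since $A$ is thick, $g\geq 1-\alpha$ almost everywhere. Fatou's lemma now gives
$$1-\alpha\leq\int g\,d\gamma\leq\liminf_{k\to\infty}\frac1k\sum_{l<k}\int v_{b_l}\,d\gamma\leq\beta.\qedhere$$
\end{proof}

\section{Ambiguous samples}

Here $(X,\Sigma,\lambda)$ is a probability space. For $\cA\subseteq\Sigma$, let $\cA[N]=\bigcup_{c\in\cA}c^N$ be the set of $N$-tuples lying within a single member of $\cA$.

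\begin{defi}[Ambiguous]
A class $\cC$ is \emph{ambiguous} if it has the form $\cA\cup\{X\setminus d: d\in\cB\}$, where:
\begin{enumerate}
\item $\cA$ and $\cB$ are families of measurable null sets,
\item every member of $\cA$ is disjoint from every member of $\cB$,
\item for every $N\geq1$, there are $A\subseteq\cA[N]$ and $B\subseteq\cB[N]$ which commute in $(X^N,\lambda^N)$.
\end{enumerate}
\end{defi}

Each member of such a class has $\lambda$-measure $0$ or $1$. We show that this one bit cannot be read off a sample. For $a\in X^N$, put
$$\mu_a=\frac12\lambda+\frac1{2N}\sum_{i=1}^N\delta_{a_i}.$$

\begin{prop}\label{test}
Let $\cC$ be ambiguous and let $\Phi:(X\times\{0,1\})^n\times\Xi\to\{0,1\}$ be any function. Then there are $c\in\cC$ and a measure $\mu$ of the form $\mu_a$ such that
$$(\mu^n\times\tau)^*\{(x,t):\Phi_c(x,t)\neq\lambda(c)\}>\frac13.$$
\end{prop}
\begin{proof}
Let $\theta$ be the probability that a uniformly random map $[n]\to[N]$ is injective, and take $N$ so large that $\theta>2/3$. Let $\Omega$ be the set of triples $w=(\sigma,i,t)$ with $\sigma\in\{0,1\}^n$, $i:[n]\to[N]$ injective and $t\in\Xi$. Give it the product $\pi$ of the two uniform measures and $\tau$.

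For $a,b\in X^N$ and $w=(\sigma,i,t)$, define $z(a,b,w)=(x,t)\in X^n\times\Xi$ by
$$x_k=\begin{cases}a_{i(k)}&\text{if }\sigma_k=1,\\ b_{i(k)}&\text{if }\sigma_k=0.\end{cases}$$
The map $z$ is measurable. One should think of $a$ as a pool of positive examples and of $b$ as a pool of negative ones.

\vspace{4pt}
\underline{Claim}: For every measurable $E\subseteq X^n\times\Xi$,
\begin{align*}
(\lambda^N\times\pi)\{(b,w):z(a,b,w)\in E\}&\leq\theta^{-1}(\mu_a^n\times\tau)(E)\quad\text{for all }a\in X^N,\\
(\lambda^N\times\pi)\{(a,w):z(a,b,w)\in E\}&\leq\theta^{-1}(\mu_b^n\times\tau)(E)\quad\text{for all }b\in X^N.
\end{align*}

Fix $a$. A sample with law $\mu_a^n$ can be produced as follows. Choose independently a uniform $\sigma\in\{0,1\}^n$, a uniform map $i:[n]\to[N]$, and $y$ with law $\lambda^n$. The $k$-th point is $a_{i(k)}$ if $\sigma_k=1$, and $y_k$ otherwise. Now condition on $i$ being injective, an event of probability $\theta$. For fixed injective $i$ and for $b$ with law $\lambda^N$, the tuple $(b_{i(k)})_{k\in[n]}$ has the same law as $y$. So the conditioned sample, together with an independent $t$, has the law of $z(a,b,w)$. This gives the first inequality. The second follows by exchanging the two values of each $\sigma_k$, and the claim is proved.
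\vspace{4pt}

Let $A\subseteq\cA[N]$ and $B\subseteq\cB[N]$ commute. For $a\in A$, choose $c_a\in\cA$ containing the coordinates of $a$. For $b\in B$, choose $d_b\in\cB$ containing those of $b$, and put $c'_b=X\setminus d_b$. Thus $\lambda(c_a)=0$ and $\lambda(c'_b)=1$.

Assume that the proposition fails. Then there are measurable sets
$$E_a\supseteq\{\Phi_{c_a}=1\},\qquad E'_b\supseteq\{\Phi_{c'_b}=0\}$$
with $(\mu_a^n\times\tau)(E_a)\leq 1/3$ and $(\mu_b^n\times\tau)(E'_b)\leq 1/3$. Define functions on $X^N$ by
$$u_a(y)=\pi\{w:z(a,y,w)\in E_a\},\qquad v_b(y)=\pi\{w:z(y,b,w)\in E'_b\}.$$
By Fubini and the claim, they are measurable and their integrals are at most $1/(3\theta)$, which is less than $1/2$.

Now take $a\in A$, $b\in B$ and $w=(\sigma,i,t)\in\Omega$. As $c_a\cap d_b=\emptyset$, the coordinates of $a$ lie in both $c_a$ and $c'_b$, and those of $b$ lie in neither. Hence both targets label the sample in $z(a,b,w)$ by $\sigma$, and $\Phi_{c_a}$ and $\Phi_{c'_b}$ take the same value at $z(a,b,w)$. If this value is $1$, then $z(a,b,w)\in E_a$. If it is $0$, then $z(a,b,w)\in E'_b$. Since $w$ was arbitrary, $u_a(b)+v_b(a)\geq1$. As $A$ and $B$ commute, we get $2/(3\theta)\geq 1$, a contradiction.
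\end{proof}

\begin{cor}\label{nolearn}
Let $\cC$ be ambiguous.
\begin{enumerate}
\item For every rule $L$ there are $c\in\cC$ and a measure $\mu$ such that $F_{1/4}(L,\mu,c)$ has outer probability greater than $1/3$. In particular, $\cC$ is not learnable.
\item The same holds for the class $\{c\times[0,1]:c\in\cC\}$ on $X\times[0,1]$, with a measure of the form $\mu\times m$.
\end{enumerate}
\end{cor}
\begin{proof}
1. Let $\Phi$ take the value $1$ when the output $h$ of $L$ has $\lambda^*(h)\geq1/2$, and $0$ otherwise. Take $c$ and $\mu$ from Proposition \ref{test}. If $\lambda(c)=0$ and $\Phi_c=1$, then $\lambda^*(h\sd c)=\lambda^*(h)\geq1/2$. If $\lambda(c)=1$ and $\Phi_c=0$, then $\lambda^*(h\sd c)=\lambda^*(X\setminus h)\geq1/2$. Since $\mu\geq\lambda/2$, in both cases $\mu^*(h\sd c)\geq1/4$. So the failure event contains $\{\Phi_c\neq\lambda(c)\}$.

2. The labels do not depend on the second coordinates of the sample points. We may therefore treat those coordinates as part of the random choices, identifying $[0,1]^n\times\Xi$ with $\Xi$. Define $\Phi$ according to whether $(\lambda\times m)^*(h)\geq1/2$, and argue as above, using $\mu\times m\geq(\lambda\times m)/2$.
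\end{proof}

\section{Abstract spaces}

We first treat arbitrary measurable spaces, where everything can be done in ZFC. We begin with the example from the introduction.

\begin{prop}\label{singletons}
Let $X$ be an uncountable set, equipped with the $\sigma$-algebra of countable and co-countable sets. The class $\cC$ of singletons and their complements has VC dimension $3$, and it is learnable if and only if $|X|=\aleph_1$. In particular, for $X=\mathbb R$ its learnability is equivalent to CH.
\end{prop}
\begin{proof}
The class cuts out all subsets of a three-element set, and no two-element subset of a four-element set. If $|X|=\aleph_1$, apply Proposition \ref{small}.

Assume $|X|\geq\aleph_2$, and let $\lambda$ be the co-countable measure. Let $I$ be a countable index set. Every measurable $E\subseteq X^I$ either contains or is disjoint from $(X\setminus Z)^I$ for some countable $Z$, because the sets with this property form a $\sigma$-algebra containing the generators. The measure of $E$ is $1$ in the first case and $0$ in the second.

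Write $X=X_0\sqcup X_1$ with $|X_0|=\aleph_1$. Let $\cA$ and $\cB$ be the families of singletons of $X_0$ and $X_1$ respectively, so that $\cA[N]$ and $\cB[N]$ consist of constant tuples. By the previous paragraph $\cA[N]$ is thick. Also $\cB[N]$ is heavy, since $\aleph_1$ countable sets do not cover $X_1$. By Proposition \ref{fubini}, $\cC$ has an ambiguous subclass, so it is not learnable.
\end{proof}

On a large enough space, the failure event can even be the set of all samples, so that no convention about non-measurable events is involved. We use the two-valued measures given by cuts of uncountable cofinality. A measure of this kind appears in \cite{Sim}, Remark 5.2, as an example of a $\sigma$-additive measure which is not generically stable.

\begin{prop}\label{thresholds}
There is a linear order $X$ with the following property. Let $\cC$ be the class of its initial segments, which has VC dimension one, and let $\Sigma$ be the $\sigma$-algebra generated by $\cC$. Then for every rule $L$ there are $c\in\cC$ and a measure $\mu$ such that $\mu^*(L_c(x,t)\sd c)\geq1/2$ for all $x$ and $t$.
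\end{prop}
\begin{proof}
Let $\kappa=\beth_{\omega_1}$. It is a strong limit cardinal of cofinality $\omega_1$, so $\kappa^{\aleph_0}=\kappa<\kappa^{\aleph_1}$. Let $\Lambda$ be a linear order of size $\kappa$ without endpoints, with a distinguished element $0$. Order $\Lambda^{\omega_1}$ lexicographically, and let $X$ be the set of sequences which are eventually $0$. Then $|X|=\kappa$. For $g\in\Lambda^{\omega_1}\setminus X$, put $c_g=\{x\in X:x<g\}$.

If $g<g'$ first differ at $\xi$, there is an element of $X$ which agrees with $g$ up to and including $\xi$ and exceeds it at $\xi+1$. It lies between $g$ and $g'$. Hence there are more than $\kappa$ distinct sets $c_g$.

Given countably many elements of $c_g$, take $\xi$ beyond the places where they first differ from $g$. An element of $X$ which agrees with $g$ below $\xi$ and is smaller at $\xi$ bounds them all and lies in $c_g$. It follows that the sets which contain or miss a non-empty final segment of $c_g$ form a $\sigma$-algebra. This $\sigma$-algebra includes $\cC$. So we obtain a measure $\mu_g^-$ on $\Sigma$ by giving measure $1$ to the sets containing such a segment, and $0$ to the others. Define $\mu_g^+$ symmetrically, using initial segments of $X\setminus c_g$, and let $\mu_g=\frac12(\mu_g^-+\mu_g^+)$.

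Suppose that $h\subseteq X$ satisfies $\mu_g^*(h\sd c_g)<1/2$. Then $h\sd c_g$ is $\mu_g$-null, so there are $y\in c_g$ and $y'\in X\setminus c_g$ such that $h$ agrees with $c_g$ on $[y,y']$. Now $c_g$ is determined by $h$, $y$ and $y'$. Thus a given $h$ has this property for at most $\kappa$ values of $g$. A rule takes at most $\kappa$ values, so there is some $g$ for which none of them has it.
\end{proof}

\section{Borel classes}

We now come to our main result, which concerns the unit interval. The reference measure $\lambda$ of Section 3 will be $m$. We give two constructions of ambiguous classes, and then a model of set theory in which both can be carried out.

\begin{prop}\label{finite}
Assume that there is a Sierpi\'nski subset of $[0,1]$ of cardinality $\aleph_2$. Then there is an ambiguous class of finite and cofinite subsets of $[0,1]$ which has cardinality $\aleph_2$ and VC dimension at most $2$.
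\end{prop}
\begin{proof}
Let $P=\prod_{N\geq1}([0,1]^N)^\omega$. A point of $P$ is an array $s=(s_{N,l})$ with $s_{N,l}\in[0,1]^N$. We call its real coordinates the \emph{entries} of $s$. As $P$ is a countable power of $[0,1]$, it contains a Sierpi\'nski set $S$ of size $\aleph_2$.

The arrays with a repeated entry form a null set, so we may assume that $S$ contains none. For a given real, the arrays having it as an entry also form a null set. Hence each member of $S$ shares an entry with only countably many others, and the graph on $S$ defined by this relation has countable components. Keeping one point from each component, we may assume that all entries of all members of $S$ are distinct.

Write $S=S_0\sqcup S_1$ with $|S_0|=\aleph_1$, and put
$$A_N=\{s_{N,l}:s\in S_0,\ l<\omega\},\qquad B_N=\{s_{N,l}:s\in S_1,\ l<\omega\}.$$
The projection $p_N:P\to([0,1]^N)^\omega$ preserves measure, so the preimage of a null set contains only countably many points of $S$. Therefore $p_N(S_0)$ is not null, and $A_N$ is thick by Lemma \ref{thick}. Likewise $\aleph_1$ null sets cannot cover $p_N(S_1)\subseteq B_N^\omega$, so $B_N$ is heavy. By Proposition \ref{fubini}, $A_N$ and $B_N$ commute.

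Let $\cA$ consist of the sets of coordinates of the tuples in $\bigcup_N A_N$, and define $\cB$ in the same way from $\bigcup_N B_N$. All these finite sets are pairwise disjoint. So $\cC=\cA\cup\{[0,1]\setminus d:d\in\cB\}$ is ambiguous, and it has size $\aleph_2$.

Suppose that $\cC$ cuts out every subset of a three-element set $F$. The two-element subsets of $F$ meet pairwise, so at most one of them is cut out by a member of $\cA$. The other two are cut out by complements of members of $\cB$, whence two points of $F$ lie in $\bigcup\cB$. Passing to complements, the same argument shows that two points of $F$ lie in $\bigcup\cA$. This is impossible, as the two unions are disjoint.
\end{proof}

\begin{rem}
This class is learnable in the online model, with at most three mistakes. Predict $0$ until the first mistake. Then predict according to the member of $\cA$ containing the offending point, if there is one. If there is none, or after a second mistake, the target is known to be cofinite. Predict $1$ from then on; one more mistake identifies the target. So even a finite mistake bound does not imply PAC learnability in ZFC. The relation ``$x$ and $y$ lie in the same member of $\cA$'' has finite sections and is thick in $[0,1]^2$. It is therefore not product measurable, in contrast with the relations considered in \cite{Sim}, Theorem 5.1.
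\end{rem}

To reach dimension one, we use a chain with a gap whose two sides have different cofinalities.

\begin{prop}\label{chain}
Assume that $[0,1]$ has a non-null subset of cardinality $\aleph_1$, and that there is an increasing sequence $(D_\xi)_{\xi<\omega_2}$ of null $G_\delta$ subsets of $[0,1]$ whose union $D$ is heavy. Then there is an ambiguous class of $F_\sigma$ sets, of cardinality at most $\aleph_2$, which is linearly ordered by inclusion.
\end{prop}
\begin{proof}
There is a non-null subset of $[0,1]^\omega$ of size $\aleph_1$, so Lemma \ref{thick} gives a thick set $T_0\subseteq[0,1]$ of size $\aleph_1$. As $\omega_2$ is regular, $T_0\cap D$ is included in a single $D_\xi$ and is null. Hence $T=T_0\setminus D$ is thick. Enumerate it as $\{t_\eta:\eta<\omega_1\}$, and let $C_\xi=\{t_\eta:\eta<\xi\}$ for $\xi<\omega_1$.

Put $\cA=\{C_\xi:\xi<\omega_1\}$ and $\cB=\{D_\xi:\xi<\omega_2\}$. The sets $C_\xi$ increase, the sets $[0,1]\setminus D_\xi$ decrease, and each of the former is included in each of the latter. Together they form a chain of $F_\sigma$ sets.

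We have $\cA[N]=T^N$, which has size $\aleph_1$ and is thick by Lemma \ref{thick}. We have $\cB[N]=D^N$, which is heavy, because a bijection between $N\times\omega$ and $\omega$ identifies $(D^N)^\omega$ with $D^\omega$ and preserves measure. By Proposition \ref{fubini}, the chain is ambiguous.
\end{proof}

\begin{lemme}\label{model}
If ZFC is consistent, then it has a model in which the hypotheses of Propositions \ref{finite} and \ref{chain} both hold.
\end{lemme}
\begin{proof}
Start with a model $V$ of MA and $2^{\aleph_0}=\aleph_2$ (\cite{ST}). In $V$, a union of $\aleph_1$ null sets is null (\cite{MS}). Working in $V$, enumerate $[0,1]$ as $\{y_\xi:\xi<\omega_2\}$, and choose recursively null $G_\delta$ sets
$$D_\xi\supseteq\{y_\xi\}\cup\bigcup_{\eta<\xi}D_\eta.$$

Now force with the measure algebra of $[0,1]^{\omega_2}$, and let $r=(r_\xi)_{\xi<\omega_2}$ be the generic point. A Borel set coded in $V$ is reinterpreted in $V[r]$ by means of its code, and this preserves inclusions and measures. We need three standard facts (see \cite{Kun}, or \cite{BJ}, Chapter 3).
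\begin{enumerate}
\item[(a)] The forcing is ccc. It preserves cardinals and cofinalities, and every subset of $V$ of size $\aleph_1$ in $V[r]$ is included in a set of size $\aleph_1$ belonging to $V$.
\item[(b)] If $J\subseteq\omega_2$ is a countable set in $V$, then $r|_J$ belongs to no null Borel subset of $[0,1]^J$ coded in $V$.
\item[(c)] Let $Y$ be $[0,1]$ or $[0,1]^\omega$. Every null set $Z\subseteq Y$ of $V[r]$ is included in $\{z:(r|_J,z)\in W\}$, for some countable $J\subseteq\omega_2$ in $V$ and some null Borel set $W\subseteq[0,1]^J\times Y$ coded in $V$.
\end{enumerate}

The reals $r_\xi$ are distinct by (b). Let $Z\subseteq[0,1]$ be null in $V[r]$, and take $J$ and $W$ as in (c). For $\xi\notin J$, fact (b) applied to $J\cup\{\xi\}$ gives $(r|_J,r_\xi)\notin W$, so $r_\xi\notin Z$. Thus $\{r_\xi:\xi<\omega_2\}$ is a Sierpi\'nski set of size $\aleph_2$. Any $\aleph_1$ of its points form a non-null set.

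In $V[r]$, the sets $D_\xi$ still form an increasing sequence of null $G_\delta$ sets. Their union $D$ contains $[0,1]\cap V$. It remains to see that $D$ is heavy. Let $Z_i$, $i<\omega_1$, be null subsets of $[0,1]^\omega$ in $V[r]$, and choose pairs $(J_i,W_i)$ for them as in (c). By (a), these all belong to a set $\mathcal W\in V$ of $\aleph_1$ such pairs.

Work in $V$. For $(J,W)\in\mathcal W$, Fubini's theorem shows that the section $W^z=\{s:(s,z)\in W\}$ is null for all $z$ outside a null set. A union of $\aleph_1$ null sets being null, there is $z\in[0,1]^\omega$ such that $W^z$ is null for all $(J,W)\in\mathcal W$. Returning to $V[r]$, fact (b) gives $(r|_{J_i},z)\notin W_i$ for every $i$. So $z$ is a point of $D^\omega$ which lies in no $Z_i$.
\end{proof}

\begin{thm}\label{main}
If ZFC is consistent, then it neither proves nor refutes that every class of Borel subsets of $[0,1]$ of finite VC dimension is learnable. The same is true with ``properly learnable'' in place of ``learnable''. More precisely:
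\begin{enumerate}
\item under CH, every such class is properly learnable,
\item it is consistent that there are a chain of $F_\sigma$ subsets of $[0,1]$, and a class of finite and cofinite subsets of $[0,1]$ of VC dimension at most $2$, neither of which is learnable. For each of them, every rule has error at least $1/4$ with outer probability greater than $1/3$, for some target in the class and some Borel measure.
\end{enumerate}
\end{thm}
\begin{proof}
Under CH there are only $\aleph_1$ Borel sets, so (1) follows from Proposition \ref{small}. For (2), work in the model of Lemma \ref{model}. Propositions \ref{finite} and \ref{chain} provide two ambiguous classes, to which Corollary \ref{nolearn} applies. A chain has VC dimension at most one, since it cannot cut out both singletons of a two-element set.
\end{proof}

A class of VC dimension zero has a single member, so dimension one is optimal. By Proposition \ref{small}, the cardinality $\aleph_2$ of these classes is optimal too.

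The measures $\mu_a$ have atoms, but this is not essential. In particular, the sufficient condition for learnability under atomless measures which Pestov obtains from MA in \cite{Pes2} also needs an additional axiom, when no regularity is imposed on the class.

\begin{cor}
It is consistent with ZFC that some chain of $F_\sigma$ subsets of $[0,1]^2$ is not learnable, even if only atomless measures are allowed.
\end{cor}
\begin{proof}
Apply Corollary \ref{nolearn}(2) to the chain of Proposition \ref{chain}, in the model of Lemma \ref{model}. The measures $\mu\times m$ are atomless.
\end{proof}

We have not determined the exact set-theoretic strength of the statement in Theorem \ref{main}. It follows from MA, and it fails if there is a Sierpi\'nski set of size $\aleph_2$.

\begin{question}
Suppose that every class of Borel sets of finite VC dimension is learnable. Must every union of fewer than $2^{\aleph_0}$ Lebesgue null sets be null? In particular, what happens in the Cohen model?
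\end{question}

\end{document}
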